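\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cs}{\chi'_{s}}
\newcommand{\csf}{\chi'_{s,f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}

\title[Brualdi--Quinn away from the extremal graphs]{The Brualdi--Quinn conjecture on strong edge-coloring holds away from the extremal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Brualdi--Quinn conjecture says that a bipartite graph whose two parts have maximum degrees $\Delta_A$ and $\Delta_B$ can be strongly edge-colored with $\Delta_A\Delta_B$ colors. Luo, Yu and Zhou recently proved it up to a factor $1+o(1)$. We prove the exact bound, with room to spare, for all graphs of large degrees that contain no near copy of a complete bipartite graph or of a blow-up of $C_8$ with these degrees. More precisely, let $\Delta=\max\{\Delta_A,\Delta_B\}$. If $\min\{\Delta_A,\Delta_B\}\ge\eps^{-C}\ln^2\Delta$, where $C$ is an absolute constant, then either $(1-\eps^C)\Delta_A\Delta_B$ colors suffice, or the graph contains one of these two types of graphs with at most an $\eps$ fraction of its edges missing. We also determine, for all degrees, the graphs whose fractional strong chromatic index equals $\Delta_A\Delta_B$.
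\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple. A \emph{strong edge-coloring} of a graph $G$ is a partition of its edges into induced matchings, and the \emph{strong chromatic index} $\cs(G)$ is the least number of parts in such a partition. The \emph{fractional strong chromatic index} $\csf(G)$ is the least total weight of a nonnegative weighting of the induced matchings that covers every edge with weight at least $1$. Erd\H{o}s and Ne\v{s}et\v{r}il conjectured that $\cs(G)\le\frac54\Delta^2$ for graphs of maximum degree $\Delta$. For large $\Delta$, a line of work begun by Molloy and Reed~\cite{MR} has now reached $1.3332\Delta^2$, a bound due to Wang~\cite{W}.

Let $G$ be bipartite with parts $A$ and $B$, and let $\Delta_A$ and $\Delta_B$ be the largest degrees in these parts. We write
\[
\Delta=\max\{\Delta_A,\Delta_B\},\qquad d=\min\{\Delta_A,\Delta_B\}.
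\]
Faudree, Gy\'arf\'as, Schelp and Tuza~\cite{FGST} conjectured that $\cs(G)\le\Delta^2$, and this was later strengthened as follows.

\begin{conjecture}[Brualdi and Quinn~\cite{BQM}]\label{conj:BQ}
If $G$ is bipartite, then $\cs(G)\le\Delta_A\Delta_B$.
\end{conjecture}

The conjecture is known for $d\le3$~\cite{SY,N,HYZ}, for biregular graphs of density greater than $1/2$~\cite{Comp}, and asymptotically almost surely for random bipartite graphs with parts of comparable sizes~\cite{DHJKV}. Graphs without a fixed complete bipartite subgraph need only $O(\Delta^2/\ln\Delta)$ colors; see~\cite{BBDX}. For general bipartite graphs of large degrees, bounds with coefficients between $1.6$ and $1.7$ were obtained in~\cite{HYY,DHJKV}. Luo, Yu and Zhou~\cite{LYZ} then proved that
\[
\csf(G)\le\Delta_A\Delta_B\qquad\text{and}\qquad\cs(G)\le(1+o(1))\Delta_A\Delta_B,
\]
and an Ore-degree version followed in~\cite{Ore}. The fractional coloring in~\cite{LYZ} has no slack on any biregular graph, so it leaves nothing to pay for the error made in rounding. To reach Conjecture~\ref{conj:BQ} by this route one has to get strictly below $\Delta_A\Delta_B$ whenever possible.

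There are two obstructions. One is the complete bipartite graph with $|A|=\Delta_B$ and $|B|=\Delta_A$. For the other, replace the vertices of an $8$-cycle by independent sets $A_1,B_1,A_2,B_2,A_3,B_3,A_4,B_4$, in this order, and join consecutive sets completely, where
\[
|A_1|=|A_3|,\quad |A_2|=|A_4|=\Delta_B-|A_1|,\qquad |B_1|=|B_3|,\quad |B_2|=|B_4|=\Delta_A-|B_1|.
\]
This graph has $2\Delta_A\Delta_B$ edges and no induced matching of size three. We call the graphs of these two types \emph{extremal}. For $\Delta_A=\Delta_B$ they appear in~\cite{FGST} as the extremal graphs for the size of a largest induced matching. A subgraph $H$ of $G$ is \emph{$\eps$-extremal} if it is isomorphic, with sides preserved, to a subgraph of an extremal graph $F$ and $e(H)\ge(1-\eps)e(F)$.

Our main result says that nothing else forces the strong chromatic index close to $\Delta_A\Delta_B$.

\begin{theorem}\label{thm:main}
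There is an absolute constant $C$ with the following property. Let $0<\eps\le1/2$, and let $G$ be a bipartite graph with $\Delta\ge2$ and $d\ge\eps^{-C}\ln^2\Delta$. If $G$ has no $\eps$-extremal subgraph, then
\[
\cs(G)\le(1-\eps^C)\,\Delta_A\Delta_B .
\]
\end{theorem}

There is no assumption on the order of $G$. Since the dependence on $\eps$ is polynomial, $\eps$ may be a negative power of $d$, and we obtain the exact conjecture under weak hypotheses.

\begin{corollary}\label{cor:exact}
There are absolute constants $c>0$ and $d_0$ such that Conjecture~\ref{conj:BQ} holds for every bipartite graph with $d\ge\max\{d_0,\ln^3\Delta\}$ that satisfies at least one of the following conditions.
\begin{enumerate}
\item[(a)] Any two vertices of $A$ have fewer than $(1-d^{-c})\Delta_A$ common neighbors.
\item[(b)] Every set of at most $2(\Delta_A+\Delta_B)$ vertices that spans at least $\Delta_A\Delta_B/2$ edges sends at least $d^{-c}\Delta_A\Delta_B$ edges to the rest of the graph.
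\end{enumerate}
\end{corollary}

We also settle the case of equality in the fractional theorem of~\cite{LYZ}, for all degrees.

\begin{corollary}\label{cor:frac}
A bipartite graph $G$ with at least one edge satisfies $\csf(G)=\Delta_A\Delta_B$ if and only if one of its components is extremal.
\end{corollary}

We do not prove Conjecture~\ref{conj:BQ} in full. In the range of degrees of Corollary~\ref{cor:exact}, the case that remains is that of graphs with an $O(d^{-c})$-extremal subgraph.

The proof has two main ingredients. The first shows that the coloring by random orders from~\cite{LYZ} is flexible: in every biregular graph, a small amount of weight can be moved arbitrarily among the edges at each vertex at a cost of smaller order (Lemma~\ref{lem:transfer}). The second shows that, in the absence of $\eps$-extremal subgraphs, every set of vertices with a small boundary contains induced matchings that are larger than a color class needs to be (Lemma~\ref{lem:stars}). We have no control over which edges these matchings use. However, a flow argument spreads their surplus over all edges, and the first ingredient realizes this flow in the coloring.

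Section~\ref{sec:prelim} contains the tools and a rounding lemma. The two ingredients are proved in Sections~\ref{sec:transfer} and~\ref{sec:stars}. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

From now on $a=\Delta_A$ and $b=\Delta_B$. A graph is \emph{$(a,b)$-biregular} if all degrees in $A$ equal $a$ and all degrees in $B$ equal $b$. For a vertex set $U$, let $\partial U$ be the set of edges with exactly one end in $U$. Two distinct edges $xy$ and $x'y'$, with $x,x'\in A$, \emph{conflict} if $y'\in N(x)$ or $y\in N(x')$. An induced matching is a set of edges without conflicts.

All constants in $O(\cdot)$ are absolute. For $0<\beta\le1/2$, the notation $\alpha\ll\beta$ means that $\alpha=\beta^{k}$ for a sufficiently large absolute constant $k$.

We use Bernstein's inequality (see~\cite{JLR}), the Lov\'asz Local Lemma (see~\cite{AS}), and the supply--demand theorem of Gale~\cite{Gale}.

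\begin{lemma}\label{lem:bern}
If $S$ is a sum of independent random variables with values in $[0,1]$ and $\mu=\Ex S$, then $\Pr(|S-\mu|\ge t)\le2\exp(-t^2/(2\mu+t))$ for all $t>0$.
\end{lemma}

\begin{lemma}\label{lem:LLL}
Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $k$ of the others. If $\ee p(k+1)\le1$, then with positive probability none of them occurs.
\end{lemma}

\begin{lemma}\label{lem:gale}
Let $\beta\colon V(G)\to\mathbb R$, and give every edge capacity $c$ in both directions. If $\sum_{v\in U}\beta(v)\le c|\partial U|$ for every $U\subseteq V(G)$, then there is a flow whose net inflow at each vertex $v$ is at least $\beta(v)$.
\end{lemma}

We need a weighted form of the columns of~\cite{LYZ}, in which some adjacencies may be ignored. An \emph{$A$-column} consists of a linearly ordered set $Z\subseteq A$ of \emph{centers}, a set $D\subseteq E(G)$ of \emph{ignored} edges, and a function $\pi\colon B\to[0,\infty)$. For $y\in B$, let $c(y)$ be the first neighbor of $y$ in $Z$ in the graph $G-D$; we require $\pi(y)=0$ if there is none. The column gives \emph{weight} $\pi(y)$ to the edge $c(y)y$, whose \emph{leaf} is $y$, and weight $0$ to all other edges. Its \emph{width} and its \emph{waste} at a center $z$ are, respectively,
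\[
\max_{x\in Z}\sum_{y\in N(x)}\pi(y)\qquad\text{and}\qquad\sum_{y:\,zy\in D}\pi(y).
\]
The waste at other vertices is $0$. To \emph{scale} a column is to multiply $\pi$ by a constant. We define $B$-columns by exchanging the two sides, and a \emph{column} is either kind.

A function $r\colon E(G)\to[0,\infty)$ is \emph{$\zeta$-sparse} if $r=r_A+r_B$, where $r_A,r_B\ge0$, the sum of $r_A$ at each vertex of $A$ is at most $\zeta a$, and the sum of $r_B$ at each vertex of $B$ is at most $\zeta b$. The next lemma extends the column lemma and the rounding argument of~\cite{LYZ}.

\begin{lemma}[Rounding lemma]\label{lem:round}
Let $G$ be $(a,b)$-biregular, let $0<\zeta<1$, and suppose that $\Delta\ge2$ and $d\ge\zeta^{-1}\ln\Delta$. Suppose that a family of at most $\zeta^2ab/\ln\Delta$ columns has total width $W\le2ab$, has total waste at most $\zeta\deg(v)$ at each vertex $v$, and gives each edge $e$ total weight at least $1-r(e)$, where $r$ is $\zeta$-sparse. Then $\cs(G)\le W+O(\zeta ab)$.
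\end{lemma}

\begin{proof}
Independently assign each edge $e$ to a column, to a set $R_A$, or to a set $R_B$. We do this so that the probability of each column is at most the weight it gives to $e$, and the probabilities of $R_A$ and $R_B$ are at most $r_A(e)$ and $r_B(e)$.

For a column $j$ and a center $x$ of $j$, let $X_{j,x}$ count the edges assigned to $j$ whose leaf is in $N(x)$. Its mean is at most the width $\lambda_j$ of $j$. For $z\in A$, let $Y_z$ count the edges of $R_A$ at $z$, together with the edges that are assigned to a column having $z$ as a center and whose leaf is joined to $z$ by an edge ignored in that column. Define $Y_z$ symmetrically for $z\in B$. Then $\Ex Y_z\le2\zeta\deg(z)$.

Each of these variables is a sum of independent indicators and shares underlying choices with only $\Delta^{O(1)}$ others. Let $L$ be a large constant times $\ln\Delta$. By Lemmas~\ref{lem:bern} and~\ref{lem:LLL}, there is an assignment in which always
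\[
X_{j,x}\le(1+\zeta)\lambda_j+3L/\zeta,\qquad Y_z\le4\zeta\deg(z)+3L=O(\zeta\deg(z)).
\]

Give each column its own palette. Consider an $A$-column $j$ with ignored set $D$, and color its edges greedily in the order of their centers, respecting the conflicts in $G-D$. Let $x'y'$ be an earlier edge that conflicts with $xy$ in $G-D$. If $x'\ne x$, then $x'$ precedes $x=c(y)$, so $x'$ is not adjacent to $y$ in $G-D$. In all cases, therefore, $y'\in N(x)$. Hence $\max_xX_{j,x}$ colors suffice. The same holds for $B$-columns, and we have used $W+O(\zeta ab)$ colors in all.

Two edges of one color may still be joined by an ignored edge $zy$, where $z$ is the center of one and $y$ is the leaf of the other. In each such case uncolor the edge at $z$, and add it to $R_A$ or $R_B$ according to the side of $z$. The edges at $z$ have distinct colors, so now $R_A$ has at most $Y_z=O(\zeta a)$ edges at each $z\in A$, and similarly for $R_B$.

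Direct an arc from $xy\in R_A$ to $x'y'\in R_A$ when $x'\in N(y)$. Every conflict in $R_A$ gives an arc, and all out-degrees are $O(\zeta ab)$. So the conflict graph on $R_A$ is $O(\zeta ab)$-degenerate, and $O(\zeta ab)$ new colors suffice for it. The same is true of $R_B$.
\end{proof}

\section{Moving weight between adjacent edges}\label{sec:transfer}

A uniformly random order of $A$ with $\pi\equiv b$ is a column of width $ab$ that gives each edge expected weight $1$. We show that these weights can be perturbed in any way that preserves their sum at each vertex of $B$.

\begin{lemma}[Transfer lemma]\label{lem:transfer}
Let $\eta>0$ be smaller than a suitable absolute constant, let $\zeta=\eta^{21/20}$, and let $G$ be $(a,b)$-biregular with $b\ge1/\eta$. Let $g\colon E(G)\to[-1,1]$ have sum $0$ at every vertex of $B$. Then there is a family of $O(\zeta^{-2}b\ln\Delta)$ $A$-columns that has total width at most $ab$, has total waste $O(\zeta a)$ at each vertex of $A$, and gives each edge $e$ total weight at least $1+\eta g(e)-r(e)$, where $r$ is $O(\zeta)$-sparse.
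\end{lemma}

We split $g$ into three parts. The first is realized by biasing the order, the second by changing $\pi$, and the third is a small remainder. For a function $h$ on the edges, we write $\bar h_y=\frac1b\sum_{z\in N(y)}h_{zy}$ for $y\in B$.

\begin{lemma}\label{lem:split}
Let $G$ be $(a,b)$-biregular, let $g\colon E(G)\to[-1,1]$, and let $M,R\ge1$. There is a decomposition $g=s+h+f$ such that, with
\[
\Phi_z(x)=\frac1a\sum_{y\in N(z)\cap N(x)}h_{zy}\qquad(z,x\in A),
\]
the following hold for all $z\in A$ and $y\in N(z)$:
\begin{enumerate}
\item[(a)] $|h_{zy}|\le R$ and $\Phi_z(z)^2+\frac1b\sum_{x\in A}\Phi_z(x)^2\le1/M$;
\item[(b)] $s_{zy}=M\Phi_z(z)+\frac Mb\sum_{x\in N(y)}\Phi_z(x)$ and $|s_{zy}|\le2\sqrt M$;
\item[(c)] $|f_{zy}|\le3\sqrt M$ and $\sum_{y'\in N(z)}|f_{zy'}|\le a/R$.
\end{enumerate}
\end{lemma}

This is in the spirit of the weak regularity lemma of Frieze and Kannan~\cite{FK}. To keep the bound on $h$ independent of $M$ we use the loss function of Huber~\cite{Huber}.

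\begin{proof}
Let $\psi(v)=v^2/2$ for $|v|\le R$ and $\psi(v)=R|v|-R^2/2$ otherwise, so that $\psi'(v)$ is $v$ truncated to $[-R,R]$. Fix $z$. For real numbers $\beta_0$ and $\beta_x$ $(x\in A)$, put $s_{zy}=\beta_0+\frac1b\sum_{x\in N(y)}\beta_x$, and choose these numbers to minimize
\[
\frac1a\sum_{y\in N(z)}\psi(g_{zy}-s_{zy})+\frac1{2M}\Big(\beta_0^2+\frac1b\sum_{x\in A}\beta_x^2\Big).
\]
Put $h_{zy}=\psi'(g_{zy}-s_{zy})$ and $f=g-s-h$. At the minimum all partial derivatives vanish, so $\beta_0=M\Phi_z(z)$ and $\beta_x=M\Phi_z(x)$. Comparison with $\beta=0$ shows that the minimum is at most $1/2$. This gives (a), and (b) follows by the Cauchy--Schwarz inequality. Finally, $|f|\le|g-s|$ and $R|f|\le\psi(g-s)$, which gives (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Apply Lemma~\ref{lem:split} with $R=\eta^{-1/10}$ and $M=R^9$, and put $T=8\ln(1/\eta)$. Then
\begin{equation}\label{eq:small}
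\eta^2M=\eta/R\qquad\text{and}\qquad\eta T/R=O(\zeta).
\end{equation}
Give the vertices $x\in A$ independent exponential times $t_x$ of rate $1/b$. Let $I_x$ be the indicator of $t_x\le1$, and let $p=\Ex I_x=1-\ee^{-1/b}$, so that $1/(2b)\le p\le1/b$. We construct three random columns, each of width at most $a$. Let $w_i(zy)$ denote $b$ times the expected weight that the $i$th column gives to $zy$.

\smallskip\noindent\emph{Step 1: biasing the order.} For $z\in A$ let
\[
\Psi_z=M\Phi_z(z)-\frac M{pb}\sum_{x\in A}\Phi_z(x)(I_x-p),
\]
and let $v_z$ be $3\ee\eta\Psi_z$ truncated to $[-\frac12,\frac12]$. Replace each time $t_z>1$ by $1+(t_z-1)/(1+v_z)$. The first column has $Z=A$, ordered by the new times, $D=\emptyset$ and $\pi\equiv1$.

Fix an edge $zy$, and let $\mathcal E$ be the event that $I_x=0$ for all $x\in N(y)$. It has probability $1/\ee$. Conditional on its complement, $c(y)$ is uniform in $N(y)$. On $\mathcal E$, given all the $I_x$, the probability that $c(y)=z$ is $1/b$ times
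\[
\frac{1+v_z}{1+\bar v}=1+v_z-\bar v+O(v_z^2+\bar v^2),\qquad\text{where }\bar v=\frac1b\sum_{x\in N(y)}v_x .
\]
For every $z'\in N(y)$, Lemma~\ref{lem:split}(a),(b) gives $\Ex[\Psi_{z'}\mid\mathcal E]=s_{z'y}$ and $\Ex[\Psi_{z'}^2\mid\mathcal E]=O(M)$. Also $v_{z'}=3\ee\eta\Psi_{z'}+O(\eta^2\Psi_{z'}^2)$. Hence
\begin{equation}\label{eq:w1}
w_1(zy)=1+3\eta(s_{zy}-\bar s_y)+O(\eta^2M).
\end{equation}

\smallskip\noindent\emph{Step 2: changing the weights.} The second column has $Z=\{x:t_x\le T\}$, ordered by the original times, and $D=\emptyset$. Let $J_{zy}$ be the indicator that $z$ has the smallest time in $N(y)$. For $z,z'\in N(y)$,
\[
b\,\Ex\big[(I_{z'}-p)J_{zy}\big]=k\big(\one[z=z']-1/b\big),\qquad\text{where } k=\frac b{b-1}(1-\ee^{-1}-p)\ge\frac12 .
\]
Indeed, for $z=z'$ the left side is $1-\ee^{-1}-p$, its sum over $z$ is $0$, and the terms with $z\ne z'$ are equal by symmetry. Put $\alpha=3\eta/k$ and $\Lambda_y=\sum_{z\in N(y)}(I_z-p)h_{zy}$. Then
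\begin{equation}\label{eq:ideal}
b\,\Ex\big[(1+\alpha\Lambda_y)J_{zy}\big]=1+3\eta(h_{zy}-\bar h_y).
\end{equation}
We now adjust the weights $1+\alpha\Lambda_y$ so that they are nonnegative and the width is at most $a$.

Call $x$ \emph{bad for} $z$ if $|\Phi_z(x)|>R^{-3}$. By Lemma~\ref{lem:split}(a), at most $bR^{-3}$ vertices are bad for $z$, and $z$ is not one of them. For $y\in N(x)$, let $\Lambda_y^x$ be the sum $\Lambda_y$ without the terms $z$ for which $x$ is bad, and let $\pi^x(y)$ be $1+\alpha\Lambda^x_y$ truncated to $[0,2]$. Put
\[
\omega_x=\max\Big\{0,\ \frac1a\sum_{y\in N(x)}\pi^x(y)-1\Big\},\qquad
\pi(y)=\min_{x\in Z\cap N(y)}\frac{\pi^x(y)}{1+\omega_x},
\]
with $\pi(y)=0$ if $Z\cap N(y)=\emptyset$. This column has width at most $a$. Truncating $1+v$ to $[0,2]$ changes it by at most $v^2$, so $1+\alpha\Lambda_y-\pi(y)$ is at most
\[
L_y:=\alpha^2\Lambda_y^2+2\cdot\one[Z\cap N(y)=\emptyset]+\alpha\sum_{x\in Z\cap N(y)}|\Lambda_y-\Lambda_y^x|+2\sum_{x\in Z\cap N(y)}\omega_x .
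\]

We claim that $\Ex L_y=O(\zeta)$. The first two terms have means at most $\alpha^2R^2$ and $2\ee^{-T}$. For the third, note that $\Pr(x\in Z)\le T/b$, that $\Lambda_y-\Lambda_y^x$ is independent of $t_x$, and that $N(y)$ contains at most $b^2R^{-3}$ pairs $(x,z)$ with $x$ bad for $z$. So its mean is at most
\[
\alpha\cdot\frac Tb\cdot2pR\cdot b^2R^{-3}\le2\alpha TR^{-2}.
\]
For the last term, observe that
\[
\xi_x:=\frac1a\sum_{y'\in N(x)}\Lambda^x_{y'}=\sum_{z:\ x\text{ is not bad for }z}(I_z-p)\Phi_z(x).
\]
The term $z=x$ has absolute value at most $R^{-3}$. The other terms are independent of each other and of $t_x$, and have mean $0$. Since $\sum_z|\Phi_z(x)|\le Rb$, their total variance is at most $pR^{-3}\cdot Rb\le R^{-2}$. Thus $\Ex[|\xi_x|\mid t_x]\le2/R$. Also $\Ex[(\Lambda^x_{y'})^2\mid t_x]\le2R^2$, and so
\[
\Ex[\omega_x\mid t_x]\le2\alpha/R+2\alpha^2R^2=O(\eta/R).
\]
The last term of $L_y$ therefore has mean $O(\eta T/R)$, and the claim follows from~\eqref{eq:small}.

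Put $r_2(zy)=b\,\Ex[L_yJ_{zy}]$. Its sum at $y$ is $b\,\Ex L_y$, so $r_2$ is $O(\zeta)$-sparse. By~\eqref{eq:ideal},
\begin{equation}\label{eq:w2}
w_2(zy)\ge1+3\eta(h_{zy}-\bar h_y)-r_2(zy).
\end{equation}

\smallskip\noindent\emph{Step 3: ignoring edges.} The remainder $f$ is small on average at each vertex of $A$, but $\bar f_y$ need not be small. The third column makes up for this. It has the same ordered set $Z$ as in Step~2. Each edge $zy$ is ignored independently with probability $\iota_{zy}=3\eta|f_{zy}|\le1/2$, and $\pi(y)=1$ whenever $c(y)$ exists.

By Jensen's inequality, the probability that $z$ has the smallest time among the neighbors of $y$ in $G-D$ is at least
\[
\frac{1-\iota_{zy}}{b-b\bar\iota_y+\iota_{zy}}\ge\frac{1+\bar\iota_y-3\iota_{zy}}b .
\]
As $T\le b$, the probability that $c(y)$ does not exist is at most $(1-T/(4b))^b\le\eta^2$. Using Lemma~\ref{lem:split}(c), we get
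\begin{equation}\label{eq:w3}
w_3(zy)\ge1+3\eta\,\overline{|f|}_y-r_3(zy)
\end{equation}
for an $O(\zeta)$-sparse function $r_3$. The expected waste at $z$ is at most $\frac Tb\sum_y\iota_{zy}=O(\zeta a/b)$.

\smallskip\noindent\emph{Step 4: sampling.} Since $\bar g_y=0$, we have
\[
(s_{zy}-\bar s_y)+(h_{zy}-\bar h_y)+\overline{|f|}_y=g_{zy}-f_{zy}+\bar f_y+\overline{|f|}_y\ge g_{zy}-|f_{zy}|.
\]
The function $\eta|f|$ is $O(\zeta)$-sparse. So \eqref{eq:w1}, \eqref{eq:w2} and~\eqref{eq:w3} give $\frac13(w_1+w_2+w_3)\ge1+\eta g-r_0$ for an $O(\zeta)$-sparse function $r_0$.

Take $K$ independent samples of each of the three columns, and scale them all by $b/(3K)$. The total width is at most $ab$. The total weight of an edge has mean $\frac13(w_1+w_2+w_3)=O(1)$, and the total waste at a vertex, divided by $a$, has mean $O(\zeta)$. Each of these quantities is a sum of independent variables with values in $[0,b/K]$. By Lemma~\ref{lem:bern}, it deviates from its mean by $\zeta$ with probability at most $2\exp(-\Omega(\zeta^2K/b))$. It is determined by the random choices within bounded distance in $G$, so it shares choices with only $\Delta^{O(1)}$ others. If $K$ is a large constant times $\zeta^{-2}b\ln\Delta$, then Lemma~\ref{lem:LLL} gives an outcome with no such deviation.
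\end{proof}

\section{Large induced star forests}\label{sec:stars}

For $Z\subseteq A$, a \emph{private neighbor} of $z\in Z$ is a vertex whose only neighbor in $Z$ is $z$. If $Z$ is minimal with $N(Z)=B$, then $|Z|\ge|B|/a$ and each member of $Z$ has a private neighbor, which gives an induced matching of size $|Z|$. This is the argument of~\cite{FGST}. The next lemma is a robust form of the description of its case of equality.

\begin{lemma}\label{lem:stars}
Let $\theta\ll\eps\le1/2$. Let $H$ be a bipartite graph with parts $A'$ and $B'$, whose degrees are at most $a$ in $A'$ and at most $b$ in $B'$, and suppose that
\[
e(H)\ge(1-\theta)\max\{a|A'|,\,b|B'|\}>0.
\]
If $H$ has no $\eps$-extremal subgraph (for the degrees $a,b$), then there is a set $Z\subseteq A'$ with $|Z|\ge(1+\theta)|B'|/a$ in which every vertex has at least $\theta a$ private neighbors.
\end{lemma}

\begin{proof}
Choose $\theta\ll\kappa\ll\tau\ll u\ll\eps$, put $n_0=|B'|/a$, and suppose that there is no such set. Call a member of a set $Z\subseteq A'$ \emph{valid} if it has at least $\theta a$ private neighbors. Deleting members of $Z$ keeps the remaining valid members valid, so every $Z$ has fewer than $(1+\theta)n_0$ valid members.

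\smallskip\noindent\emph{Step 1: an almost perfect cover.} Let $Z_0\subseteq A'$ maximize $|N(Z_0)|-\theta a|Z_0|$. All its members are valid, so $|Z_0|<(1+\theta)n_0$. Every vertex of $A'$ has at most $\theta a$ neighbors outside $N(Z_0)$, and hence
\[
b\,|B'\setminus N(Z_0)|\le\theta a|A'|+\theta b|B'|\le3\theta b|B'|.
\]
So at least $2|N(Z_0)|-a|Z_0|\ge(1-7\theta)|B'|$ vertices are private neighbors. It follows that at most $8\theta n_0/\kappa$ members of $Z_0$ have fewer than $(1-\kappa)a$ private neighbors. Let $z_1,\dots,z_n$ be the other members, and call their sets of private neighbors $P_1,\dots,P_n$ \emph{blocks}. Delete from $B'$ the $O(\theta/\kappa)|B'|$ vertices outside the blocks. Now
\[
N(z_i)=P_i,\qquad(1-\kappa)a\le|P_i|\le a,\qquad e(H)\ge(1-u)nab,\qquad|A'|\le2nb.
\]
Moreover $n\ge(1-O(\theta/\kappa))n_0$, so
\begin{equation}\label{eq:novalid}
\text{no set $Z\subseteq A'$ has $(1+\kappa^7)n$ or more valid members.}
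\end{equation}
For $x\in A'$ let $T_i(x)=N(x)\cap P_i$ and $t_i(x)=|T_i(x)|/a$. Then $\sum_it_i(x)\le1$ and $\sum_xt_i(x)\le b$.

\smallskip\noindent\emph{Step 2: small intersections carry few edges.} Let $m(x)$ be the sum of those $t_i(x)$ that are less than $\tau$. We claim that
\begin{equation}\label{eq:diffuse}
\sum_xm(x)<unb.
\end{equation}
Otherwise $W=\{x:m(x)\ge u/4\}$ has at least $unb/2$ elements. Put $\rho=\sqrt\tau$ and $\rho'=16\rho/u$. Independently, put each index $i$ in a set $I$ with probability $\rho$, and each $x\in W$ in a set $X$ with probability $\rho'/b$. Let $Z=X\cup\{z_i:i\notin I\}$.

Condition on $x\in X$. The sum of the $t_i(x)<\tau$ with $i\in I$ has mean at least $\rho u/4$, and its variance is at most $\tau$ times its mean. By Chebyshev's inequality, with probability at least $3/4$ the vertex $x$ has at least $\rho ua/8$ neighbors in $\bigcup_{i\in I}P_i$. Each of them has another neighbor in $X$ with probability at most $\rho'$. By Markov's inequality, $x$ is valid with probability at least $1/2$. So the expected number of valid members of $X$ is at least $4\rho n$.

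If $i\notin I$ and $z_i$ is not valid, then $S=\sum_{x\in X}t_i(x)\ge1-u/8$. Each term is at most $1-u/4$, so
\[
\sum_{x,x'\in X,\ x\ne x'}t_i(x)t_i(x')\ge S(S-1+u/4)\ge u/16.
\]
The left side has mean at most $\rho'^2$, so this has probability at most $16\rho'^2/u\le\rho$. Altogether, $Z$ has at least $(1+2\rho)n$ valid members in expectation, contrary to~\eqref{eq:novalid}.

\smallskip\noindent\emph{Step 3: few pairs can replace a center.} Say that $x$ and $x'$ \emph{cross at} $i$ if both $T_i(x)\setminus T_i(x')$ and $T_i(x')\setminus T_i(x)$ have size at least $\kappa a$. Call $(i,x,x')$ an \emph{exchange} if in addition
\[
|P_j\setminus(N(x)\cup N(x'))|\ge\kappa a\qquad\text{for all }j\ne i.
\]
We claim that there are fewer than $unb^2$ exchanges.

Suppose not, and select each exchange independently with probability $\kappa^6/b^2$. Form $Z$ from $\{z_1,\dots,z_n\}$ by removing $z_i$ and adding $x,x'$ for every selected $(i,x,x')$. A vertex of $A'$ lies in at most $2b/\kappa^2$ exchanges. So for each $y\in B'$, the expected number of selected exchanges containing a neighbor of $y$ is at most $2\kappa^4$.

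The \emph{load} of an exchange $(i,x,x')$ on $P_j$ is $|P_j\cap(N(x)\cup N(x'))|/a$. It is at least $1/4$ for at most eight $j$. The \emph{reserves} of the exchange are the two differences of $T_i(x)$ and $T_i(x')$, and the sets $P_j\setminus(N(x)\cup N(x'))$ for those $j\ne i$ on which its load is at least $1/4$. A selected exchange is \emph{spoiled} if more than half of one of its reserves is adjacent to vertices of other selected exchanges. By Markov's inequality, this has conditional probability $O(\kappa^4)$.

If a selected exchange is not spoiled, then its two vertices are valid and lie in no other selected exchange. Moreover, every $z_j\in Z$ on whose block it has load at least $1/4$ is valid. Now let $z_j\in Z$ be invalid although all selected loads on $P_j$ are below $1/4$. Then these loads add up to at least $1/2$, so their products over ordered pairs of distinct selected exchanges add up to at least $1/8$. The latter sum has mean at most $4\kappa^8$, so this happens with probability at most $32\kappa^8$. The expected number of valid members of $Z$ is therefore at least
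\[
n+(1-O(\kappa^4))\kappa^6un-32\kappa^8n,
\]
again contrary to~\eqref{eq:novalid}.

\smallskip\noindent\emph{Step 4: the other crossing pairs.} Write $S\approx S'$ if the sets $S,S'$ differ in $O(\kappa a)$ elements. Call a pair $x,x'$ \emph{rigid} if $(i,x,x')$ is not an exchange for any $i$. We claim that if a rigid pair crosses at $i$ and $t_i(x),t_i(x')\ge\tau/2$, then for some $j\ne i$,
\begin{equation}\label{eq:compl}
N(x)\cup N(x')\approx P_i\cup P_j\qquad\text{and}\qquad N(x)\cap N(x')\approx\emptyset .
\end{equation}
By rigidity, $N(x)\cup N(x')$ misses fewer than $\kappa a$ vertices of some block $P_j$ with $j\ne i$. As $t_j(x),t_j(x')\le1-\tau/2$, the pair also crosses at $j$. By rigidity again, $N(x)\cup N(x')$ misses fewer than $\kappa a$ vertices of some $P_k$ with $k\ne j$. So it contains at least $(2-4\kappa)a$ vertices of $P_j\cup P_k$, while $|N(x)|+|N(x')|\le2a$. Since $t_i(x)>4\kappa$, this forces $k=i$, and~\eqref{eq:compl} follows.

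In this situation $t_j(x)=t_i(x')+O(\kappa)$ and $t_j(x')=t_i(x)+O(\kappa)$. In particular, $x$ alone determines the set $\{i,j\}$. We call $j$ the \emph{partner} of $(i,x,x')$.

\smallskip\noindent\emph{Step 5: a typical crossing pair.} Let $X_i=\{x:t_i(x)\ge\tau\}$, so that $|X_i|\le b/\tau$. Call $i$ \emph{typical} if there are at least $(1-\sqrt u)ab$ edges between $X_i$ and $P_i$. By~\eqref{eq:diffuse}, all but $2\sqrt u\,n$ indices are typical.

Let $i$ be typical. For $y,y'\in P_i$ put $N_y=N(y)\cap X_i$, $\delta_y=1-|N_y|/b$ and $\lambda_{yy'}=1-|N_y\cap N_{y'}|/b$. Then $\sum_y\delta_y\le\sqrt u\,a$. Since $H$ has no $\eps$-extremal subgraph, there are fewer than $(1-\eps)ab$ edges between $N_y$ and $P_i$. So $\sum_{y'}\lambda_{yy'}\ge\eps a/2$ for every $y$. Counting the induced matchings of size two between $X_i$ and $P_i$ from both sides, and using the Cauchy--Schwarz inequality, we get
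\begin{align*}
\sum_{x,x'\in X_i}|T_i(x)\setminus T_i(x')|\,|T_i(x')\setminus T_i(x)|
&=b^2\sum_{y,y'\in P_i}(\lambda_{yy'}-\delta_y)(\lambda_{yy'}-\delta_{y'})\\
&\ge(\eps^2/8-2\sqrt u)\,a^2b^2 .
\end{align*}
The pairs that do not cross at $i$ contribute at most $\kappa a^2b^2/\tau^2$ to the left side.

Consider the triples $(i,x,x')$ in which $i$ is typical and $x,x'\in X_i$ cross at $i$, and give each the mass $t_i(x)t_i(x')$. By the above, their total mass is at least $\eps^2nb^2/20$. We discard three kinds of triples.
\begin{itemize}
\item Those in which $x,x'$ is not rigid. By Step~3 their mass is at most $unb^2$.
\item Those in which $x$ or $x'$ lies in more than $\sqrt u\,b$ exchanges. There are at most $2\sqrt u\,nb$ such vertices, so the mass is at most $4\sqrt u\,nb^2$.
\item Those of the rest whose partner $j$ is not typical. By Step~4, $t_i(x)t_i(x')\le2t_j(x)t_j(x')$, and $(j,x,x')$ determines $i$. So the mass is at most $4\sqrt u\,nb^2$.
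\end{itemize}
As $u\ll\eps$, some triple $(i,x,x')$ remains. Let $j$ be its partner.

\smallskip\noindent\emph{Step 6: finding the $8$-cycle.} All but $2\sqrt u\,b$ vertices $x''\in X_i\cup X_j$ form rigid pairs with both $x$ and $x'$. Take such a vertex, say in $X_i$. If $x''$ crosses $x$ at $i$, then $N(x'')\approx N(x')$ by Step~4. If it crosses $x'$ at $i$, then $N(x'')\approx N(x)$. Otherwise, up to $\kappa a$ elements, $T_i(x'')$ is comparable under inclusion with each of $T_i(x)$ and $T_i(x')$. All three sets have size at least $\tau a/2$, and the last two almost partition $P_i$. So $T_i(x'')$ almost contains both, and $N(x'')\approx P_i$. The same argument applies to $X_j$.

Let $B_1=P_i\cap N(x)$, $B_2=P_j\cap N(x)$, $B_3=P_j\setminus N(x)$ and $B_4=P_i\setminus N(x)$, with indices modulo $4$. Each has size at least $\tau a/3$. We have divided all but $2\sqrt u\,b$ vertices of $X_i\cup X_j$ into classes $A_1,\dots,A_4$ such that $N(x'')\approx B_{k-1}\cup B_k$ for $x''\in A_k$. As $i$ and $j$ are typical, at least $(2-O(\sqrt u))ab$ edges join consecutive sets in the cyclic sequence $A_1,B_1,\dots,A_4,B_4$.

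By~\eqref{eq:compl} we have $|B_k|+|B_{k+1}|\le(1+O(\kappa))a$. Counting the edges at $B_k$ gives $|A_k|+|A_{k+1}|\le(1+O(\kappa/\tau))b$. Delete vertices so that these sums become at most $a$ and $b$, respectively; this loses $O(\kappa/\tau)ab$ edges. Now
\[
\max\{|A_1|,|A_3|\}+\max\{|A_2|,|A_4|\}\le b,\qquad\max\{|B_1|,|B_3|\}+\max\{|B_2|,|B_4|\}\le a .
\]
So the edges between consecutive sets form an $\eps$-extremal subgraph, a contradiction.
\end{proof}

Lemma~\ref{lem:stars} gives a surplus only on average. We now spread it over all edges. A \emph{star forest} will mean an induced subgraph of $G$ whose components are stars with centers in $A$.

\begin{lemma}\label{lem:flow}
Let $\theta\ll\eps\le1/2$, and let $G$ be $(a,b)$-biregular with $d\ge8/\theta$ and with no $\eps$-extremal subgraph. Put $m=\lfloor\theta b/4\rfloor$, $\ell=\lceil\theta a\rceil$ and $Q=ab/(m\ell)$, so that $2\theta^{-2}\le Q\le8\theta^{-2}$. There are $m$ columns of total width at most $ab$ and with no waste, and functions $g,g'\colon E(G)\to[-5Q,5Q]$, such that
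\begin{enumerate}
\item[(a)] $g$ has sum $0$ at every vertex of $B$, and $g'$ has sum $0$ at every vertex of $A$;
\item[(b)] the total weight $q(e)$ of every edge $e$ satisfies $q(e)+g(e)+g'(e)\ge1+\theta/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose star forests $F_1,\dots,F_m$, with pairwise disjoint sets of centers and at most $\ell$ leaves in each star, so that their union $E_0$ has as many edges as possible. Regard $F_i$ as an $A$-column with the same centers, no ignored edges, $\pi=Q$ on its leaves and $\pi=0$ elsewhere. The total width is at most $m\ell Q=ab$, and $q$ is $Q$ times the indicator of $E_0$.

Let $U=A'\cup B'$ with $A'\subseteq A$ and $B'\subseteq B$, and let $e_0$ be the number of edges of $E_0$ at $A'$. We claim that
\begin{equation}\label{eq:cut}
(1+\theta/2)a|A'|-Qe_0\le2Q|\partial U| .
\end{equation}
Put $\mu=\max\{a|A'|,b|B'|\}$. If $e(G[U])\le(1-\theta/4)\mu$, then $|\partial U|\ge\theta\mu/4$, and~\eqref{eq:cut} follows from $Q\ge2\theta^{-2}$.

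Otherwise $|B'|\ge(1-\theta/4)a$, so $k=\lceil(1+\theta)|B'|/a\rceil$ is at most $3|B'|/a$. Apply Lemma~\ref{lem:stars} to $G[U]$ a total of $m$ times. Each time keep $k$ of the vertices found, and delete their edges before the next application. At most $mka\le\frac34\theta b|B'|$ edges are deleted, so the hypothesis of the lemma holds throughout. We obtain star forests $H_1,\dots,H_m$ in $G[U]$ with disjoint sets of centers, each having $k$ stars with $\ell$ leaves. Since $b|B'|\ge(1-\theta/4)a|A'|$,
\[
Qmk\ell=kab\ge(1+\theta)b|B'|\ge(1+\theta/2)a|A'| .
\]

Replace each $F_i$ by $(F_i-U)\cup H_i$. Deleting $U$ loses at most $e_0+|\partial U|$ edges in all. For each edge $xy\in\partial U$ with $x\in A$, the vertex $x$ is a center in at most one of the new forests; if $y$ is a leaf of that forest, delete this leaf. This loses at most $|\partial U|$ more edges and makes all the forests induced. By the maximality of $E_0$ we have $mk\ell\le e_0+2|\partial U|$, which proves~\eqref{eq:cut}.

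Apply Lemma~\ref{lem:gale} with capacity $2Q$, with $\beta(x)=(1+\theta/2)a-\sum_{y\in N(x)}q(xy)$ for $x\in A$, and with $\beta=0$ on $B$. Let $g(xy)$ be the flow from $y$ to $x$. The sum of $g$ at each vertex of $B$ is at most $0$, and by raising negative values toward $0$ we make it equal to $0$. The average $\sigma_x$ of $q+g$ over the edges at $x\in A$ is at least $1+\theta/2$. Put $g'(xy)=\sigma_x-q(xy)-g(xy)$. As $q+g$ has values in $[-2Q,3Q]$, we have $|g'|\le5Q$, and (a) and (b) hold.
\end{proof}

\section{The proofs of Theorem~\ref{thm:main} and its corollaries}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\eta\ll\theta\ll\eps/2$, and let $\zeta=\eta^{21/20}$. Taking $C$ large, we may assume that $d\ge\zeta^{-5}\ln^2\Delta$.

We first make $G$ biregular. Let $p>\Delta$ be a prime, and join $(i,u)\in\{1,\dots,b\}\times\mathbb Z_p$ to $(j,v)\in\{1,\dots,a\}\times\mathbb Z_p$ when $u+v=ij$. This gives an $(a,b)$-biregular graph $\Gamma$ with no $4$-cycle. Add isolated vertices to $G$ so that $a|A|=b|B|$. While there are vertices $x\in A$ and $y\in B$ of too small degree, take a new copy of $\Gamma$, delete one of its edges $x'y'$, and add $xy'$ and $x'y$.

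The resulting biregular graph contains $G$, and no new edge lies in a $4$-cycle. By the K\H{o}v\'ari--S\'os--Tur\'an bound, a subgraph with parts of sizes at most $2b$ and $2a$ has at most $2b\sqrt{2a}+2a\le\eps ab/2$ new edges. So the new graph has no $(\eps/2)$-extremal subgraph. We replace $G$ by it.

Take $Q,q,g,g'$ and the $m$ columns from Lemma~\ref{lem:flow}, applied with $\eps/2$, and scale these columns by $\eta'=\eta/(10Q)$. Apply Lemma~\ref{lem:transfer} to $g/(5Q)$ and, with the sides exchanged, to $g'/(5Q)$, and scale both resulting families by $1/2$. Together the three families have total width at most $(1+\eta')ab$. They give the edges weight at least
\[
1+\eta'(g+g'+q)-r\ge1+\eta'(1+\theta/2)-r,
\]
where $r$ is $O(\zeta)$-sparse.

Scale all columns by $1/(1+\eta'(1+\theta/2))$. Now every edge $e$ has weight at least $1-r(e)$, the total width is at most $(1-\eta'\theta/4)ab$, and the waste at each vertex $v$ is $O(\zeta\deg(v))$. The number of columns is $O(\zeta^{-2}\Delta\ln\Delta)$, which is at most $\zeta^2ab/\ln\Delta$ because $ab=d\Delta$. Lemma~\ref{lem:round}, applied with a constant multiple of $\zeta$, gives
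\[
\cs(G)\le\big(1-\eta'\theta/4+O(\zeta)\big)ab\le\big(1-\eta\theta^3/320+O(\eta^{21/20})\big)ab\le(1-\eta^2)ab .
\]
Finally, $\eta^2\ge\eps^C$ when $C$ is large enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Let $c=1/(4C)$ and $\eps=d^{-c}/16$. For large $d$ we have $\eps^{-C}\ln^2\Delta\le16^Cd^{1/4}d^{2/3}\le d$. By Theorem~\ref{thm:main}, a counterexample has an $\eps$-extremal subgraph $H$, obtained from an extremal graph $F$ by omitting at most $2\eps ab$ edges. Then $|\partial V(H)|\le4\eps ab$, so (b) fails. Also $F$ has at least $b/2$ vertices on the side $A$ with the same neighborhood, and two of them lose at most $8\eps a$ edges each. These two have at least $(1-16\eps)a$ common neighbors, so (a) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:frac}]
An extremal component gives $\csf(G)\ge ab$, and the reverse inequality is proved in~\cite{LYZ}.

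Conversely, let $\csf(G)=ab$, and fix $\eps<1/(12e(G))$. Let $G_N$ arise from $G$ by replacing each vertex by $N$ copies and each edge by a complete bipartite graph. An induced matching of $G_N$ projects injectively to an induced matching of $G$, so $\cs(G_N)\ge N^2ab$. For large $N$, Theorem~\ref{thm:main} gives an $\eps$-extremal subgraph $H$ of $G_N$. We regard $H$ also as a subgraph of an extremal graph $F$ with degrees $Na$ and $Nb$.

Choose one copy of each vertex of $G$ independently and uniformly, and let $H'$ be the subgraph of $H$ induced by its chosen vertices. Then $\Ex\,e(H')\ge ab/2$, so $H'$ has an edge with probability at least $ab/(2e(G))>6\eps ab$. The total amount by which the degrees in $H'$ fall short of $a$ and $b$ has mean at most $4\eps ab$. The number of edges of $F[V(H')]$ missing from $H'$ has mean at most $2\eps ab$. So for some choice, $H'$ is nonempty, $(a,b)$-biregular, and an induced subgraph of $F$.

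Each component of $H'$ is then a component of the chosen copy of $G$, and it is a biregular blow-up of $C_8$ or of a path. In the first case it is extremal. In the second case the vertices of the first class have full degree into the second class, and hence so do those of the third. So there is no fourth class, and the component is complete bipartite.
\end{proof}

\begin{remark}
The exclusion of $\eps$-extremal subgraphs enters only through Lemma~\ref{lem:stars}; the transfer lemma holds in all biregular graphs of large degrees. The lower bound on $d$ in terms of $\Delta$ comes from the rounding, because we use columns on both sides. An $\eps$-extremal subgraph is joined to the rest of $G$ by at most $4\eps\Delta_A\Delta_B$ edges, but it may have no slack at all. Completing Conjecture~\ref{conj:BQ} for large degrees will require an exact argument for such subgraphs, which we do not have.
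\end{remark}

\section*{AI usage declaration}
The proofs and the text of this article were produced by Claude, an AI system. They have not been checked by a human referee or by a proof assistant.

\end{document}
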